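# Sharp coefficient bounds for bounded univalent functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S^M$ be the class of univalent functions $f(z)=z+a_2z^2+\dots$ with $|f|<M$ in the unit disk. We prove that there is an absolute constant $C$ such that the Pick function maximizes $|a_n|$ in $S^M$ for every even $n$ and every $M\ge Cn^2$. The order $n^2$ is best possible. For odd $n$ the maximum exceeds the coefficient of the Pick function by $(1+o(1))(n^3-n)/(18M^3)$, uniformly as $M/n^2\to\infty$. The proofs combine Löwner's parametric representation with a stable form of de Branges' inequality. For $n=4$ we show that the Pick function is extremal for all $M\ge16$.

## § 1. Introduction

Denote by $S$ the class of functions $f(z)=z+\sum_{n\ge2}a_nz^n$ holomorphic and univalent in $U=\{|z|<1\}$, and by $S^M$, $M>1$, the subclass where $|f|<M$. By de Branges' theorem [4], $|a_n|\le n$ in $S$, with equality for the Koebe function $K(z)=z/(1-z)^2$. The corresponding problem for bounded functions is to find
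$$A_n(M)=\max\{|a_n|:\ f\in S^M\}.$$
It has been solved for all $M$ only when $n=2,3$; see [11, 13]. The natural candidate for large $M$ is the Pick function
$$P_M(z)=MK^{-1}(K(z)/M)=z+\sum_{n\ge2}p_n(M)z^n .$$

Z. Jakubowski conjectured that for each even $n$ one has $A_n(M)=p_n(M)$ for all sufficiently large $M$. This was proved for real coefficients by Jakubowski, A. Zielińska and K. Zyskowska [6], and in general by D. Prokhorov [9]. Let $M_n$ be the least threshold with this property. To our knowledge, no estimate of the growth of $M_n$ has been available. Our main result (Theorem 8) is that
$$|a_n|\le p_n(M)\qquad\text{for all } f\in S^M,\ \ n \text{ even},\ \ M\ge Cn^2, \tag{1}$$
where $C$ is an absolute constant. Equality holds only for the rotations of $P_M$. We also show that $M_n\ge n^2/7$ for large even $n$, so $M_n$ has the exact order $n^2$. The range (1) is not close to the limiting case $M=\infty$: if $M/n^2$ is fixed, $p_n(M)/n$ stays away from $1$.

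For odd $n$ the Pick function is not extremal when $M$ is large [9]. An asymptotic estimate for fixed $n$ was given by Prokhorov and A. Nikulin [10]. We find the leading term of the excess (Theorem 9):
$$A_n(M)=p_n(M)+(1+o(1))\,\frac{n^3-n}{18M^3},\qquad n\ge3\text{ odd},\quad M/n^2\to\infty, \tag{2}$$
uniformly in $n$.

Both results rest on a lower bound for the deficit $n-|a_n|$ in $S$. Local bounds, which already distinguish even from odd $n$, are due to E. Bombieri [3]. Global bounds in terms of $2-|a_2|$ were obtained by D. Aharonov and D. Bshouty [1]. Stability estimates uniform in $n$ appear in recent work on Zalcman's conjecture; see T. Zhang [15] and the work of Cheung, Hu and Tang cited there. We need the deficit to control the maximum modulus on a circle at distance of order $1/n$ from $\partial U$, linearly when $n$ is even. We obtain this by following the point of maximum modulus along a Löwner chain.

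The fourth coefficient has a history of its own. M. Schiffer and O. Tammi [12] proved that $P_M$ is extremal for large $M$ (for $M>300$, as quoted in [11]). For real coefficients the exact threshold is $11$, and Tammi conjectured the same value for the whole class [13]. Prokhorov and A. Vasil'ev [11] reported, on the basis of numerical integration, that $P_M$ fails to be even a local maximizer for $M<22.9569\dots$. We prove that $11<M_4\le16$ (Theorem 10). Thus their conclusion that Tammi's conjecture is false stands, but the numerical value does not.

We do not compute the constant in (1), and the exact extremal functions for odd $n\ge5$ remain unknown.

## § 2. Preliminary statements

The letters $c,C$ denote positive absolute constants that may change from line to line. Constants in $O(\cdot)$ are absolute as well. We write $[z^n]$ for the coefficient of $z^n$.

Every $F\in S$ is the initial element $F_0$ of a family $F_t\in S$, $t\ge0$, satisfying the Löwner–Kufarev equation
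$$\frac{\partial}{\partial t}\log F_t(z)=\frac{zF_t'(z)}{F_t(z)}\,\langle p(z,\kappa)\rangle-1,\qquad p(z,\kappa)=\frac{\kappa+z}{\kappa-z}. \tag{3}$$
Here $\langle\cdot\rangle$ is the mean over $|\kappa|=1$ with respect to a probability measure depending on $t$. Conversely, every measurable family of such measures generates a solution, and $F(U)\subset e^tF_t(U)$ [8, Ch. 6]. Put
$$\log\frac{F_t(z)}z=2\sum_{k\ge1}\frac{\alpha_k}kz^k,\qquad q_k=\frac{1-|\alpha_k|^2}k,\qquad \delta_j=\sum_{k<j}(j-k)q_k(0).$$
Equation (3) gives
$$\alpha_k'=k\langle\kappa^{-k}Y_k\rangle,\qquad Y_k=1+2\sum_{0<i<k}\alpha_i\kappa^i+\alpha_k\kappa^k. \tag{4}$$
We fix $n\ge2$. The second Lebedev–Milin inequality [5, Ch. 5] yields
$$|a_n(F)|\le ne^{-d},\qquad d:=\delta_n/n. \tag{5}$$

Let $s=e^{-t}$ and $\chi_j(\cos\vartheta)=\sin j\vartheta/\sin\vartheta$. Define $\Lambda_k^j=\Lambda_k^j(t)$ by
$$\chi_j(1-s+s\cos\varphi)=\sum_{|k|<j}\Lambda_k^je^{ik\varphi}, \tag{6}$$
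and put $\Lambda_k^j=0$ for $|k|\ge j$. We use the known inequality $\Lambda_k^j\ge0$ of Askey and Gasper [2], in the form given by Weinstein [14]. Let $y(w)=(1-w)/(1+w)$, and define $w$ by $K(w)=sK(z)$. Summing (6) against $z^j$ gives
$$\sum_j\Lambda_k^jz^j=K(z)\,y(w)\,w^k,\qquad k\ge0. \tag{7}$$

Put $N=n\sqrt s$. Define $\rho=\rho(t)\in(0,1)$ by $K(\rho)=N^2/64$, and let $r=\rho(0)$. Then
$$y:=y(\rho)=\frac4{\sqrt{16+N^2}},\qquad \rho'=-\rho y,\qquad \log\frac1\rho=2\operatorname{arsinh}\frac4N. \tag{8}$$
In particular, $r^{-n}\le e^8$ and $c\le n(1-r)\le C$. We introduce
$$\Delta(t)=\sum_{k\ge1}q_k\rho^k,\qquad D=\frac1n\sum_{k\ge1}\Lambda_k^n|Y_k|^2,\qquad I=y\sum_{k\ge1}\rho^k|Y_k|^2 .$$
The first lemma is the computation underlying [4, 14].

**Lemma 1.** *We have*
$$\delta_j=\int_0^\infty\Big\langle\sum_{k\ge1}\Lambda_k^j|Y_k|^2\Big\rangle dt\ge0,\qquad \Delta(t)=\int_t^\infty\langle I\rangle\,dt\ge0 . \tag{9}$$
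*In particular, $d=\int_0^\infty\langle D\rangle\,dt$.*

*Proof.* Let $b_k=1+2\sum_{0<i\le k}\alpha_i\kappa^i$. Then
$$q_k'=-\tfrac12\langle|b_k|^2-|b_{k-1}|^2\rangle,\qquad \tfrac12(|b_k|^2+|b_{k-1}|^2)=|Y_k|^2+|\alpha_k|^2.$$
Suppose that weights satisfy $\sigma_k'=-k\lambda_k$ and $\sigma_k-\sigma_{k+1}=\lambda_k+\lambda_{k+1}$. Summation by parts gives
$$\Big(\sum\sigma_kq_k\Big)'=-\Big\langle\sum\lambda_k|Y_k|^2\Big\rangle.$$
Apply this to the pair $(\rho^k,y\rho^k)$ and to the $j$-th coefficients of $(Kw^k,Ky(w)w^k)$. In both cases $\sum\sigma_kq_k\to0$ as $t\to\infty$. ∎

Our measure of the distance from the Koebe function is
$$E(t)=\log K(\rho)-\log\max_{|z|=\rho}|F_t(z)|\ge0 .$$
At each time we rotate $F_t$ and $\kappa$ together so that this maximum is attained at $z=\rho$. This does not change $q_k$ or $Y_k$. After the rotation, put
$$\varepsilon_k=1-\alpha_k,\qquad m(t)^2=\sum_{k\ge1}\frac{|\varepsilon_k|^2}k\rho^k,\qquad \kappa=-e^{iu},\qquad \tau=\tan\frac u2 .$$
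Since $2\operatorname{Re}\varepsilon_k=kq_k+|\varepsilon_k|^2$, we have (cf. [15, Lemma 1.7])
$$E=\Delta+m^2. \tag{10}$$
Now $p=p(\rho,\kappa)=(y+i\tau)/(1+i\tau y)$. Hence $\operatorname{Re}p=y(1+h)$ and $|p-y|^2=(1-y^2)h$, where
$$h=\frac{\tau^2(1-y^2)}{1+\tau^2y^2}=\frac{\tau^2N^2}{N^2+16(1+\tau^2)}. \tag{11}$$
Values at $u=\pi$ are understood as limits.

**Lemma 2.** *The function $E$ is locally Lipschitz, $E(\infty)=0$, and $0\le-E'\le\langle h\rangle$ almost everywhere. If $E(t)\le1$, then for every $\kappa$*
$$h\sum_{k\ge1}\rho^k\le288\,y\,\Big|\sum_{k\ge1}\kappa^{-k}Y_k\rho^k\Big|^2. \tag{12}$$

*Proof.* The first two assertions follow from (3) and the growth theorem. Let $Q=\rho F_t'(\rho)/F_t(\rho)$. This number is real. It is a subgradient of the convex function $\log\max_{|z|=x}|F_t|$ of the variable $\log x$, at $x=\rho$. Thus $Q\ge1$, while $Q\le1/y$ by the distortion theorem. Where $E'$ exists, it can be computed at a fixed argument of $z$. By (3) and (8),
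$$-E'=Q\langle\operatorname{Re}p-y\rangle=yQ\,\langle h\rangle .$$

Suppose $E(t)\le1$. Between the radii $\rho(t+2)$ and $\rho(t)$, the logarithm of the maximum modulus of $F_t$ increases by at least $2-E(t)\ge1$. Moreover, $\log(\rho(t)/\rho(t+2))=\int_t^{t+2}y\le2e\,y(t)$. By convexity, $yQ\ge1/6$.

The point $p$ lies on the circle with diameter $[y,1/y]$. Since $1/Q\in[y,1]$, the point $y$ of this circle is nearest to $1/Q$. Therefore $|p-y|\le2|p-1/Q|$. The sum on the right of (12) equals $(Qp-1)/2$, so its squared modulus is at least $Q^2(1-y^2)h/16$. As $\sum\rho^k=(1-y)/(2y)$, this gives (12). ∎

For the Koebe function, $Y_k$ becomes $Y_k^0=-i\tau(1-\kappa^k)$. We have
$$|Y_k^0|\le2\min\{|\tau|,k\},\qquad |Y_k-Y_k^0|\le2\sum_{i\le k}|\varepsilon_i|\le2mk\rho^{-k/2}. \tag{13}$$
Direct summation gives
$$y\sum_{k\ge1}\rho^k|Y_k^0|^2=h,\qquad H_j:=\sum_{k\ge1}\Lambda_k^j|Y_k^0|^2=\tau^2\big(j-\chi_j(X)\big), \tag{14}$$
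where $X=1-2s/(1+\tau^2)$.

**Lemma 3.** *For $j\le n$,*
$$\sum_{k\ge1}\Lambda_k^j|Y_k-Y_k^0|^2\le Cn(1+N^2)m^2. \tag{15}$$
*Furthermore,*
$$H_n\ge cnh\quad(n\text{ even}),\qquad H_n\ge cnh\min\{1,n^2(t+\tau^2)\}\quad(n\text{ odd}). \tag{16}$$

*Proof.* Put $x=\log(1/\rho)+1/(1+N)$. Then $k^2\rho^{-k}\le2(1+N)^2e^{kx}$, and $s(\cosh x-1)\le C/n^2$ by (8). Formula (6) at $\varphi=-ix$ gives $\sum_k\Lambda_k^je^{kx}\le\chi_j(1+C/n^2)\le Cn$. Now (15) follows from (13).

On $[-1,1]$ we have the elementary bounds
$$n-\chi_n(X)\ge cn\min\{1,n^2(1-X)\}\qquad(n\text{ even}),$$
$$n-\chi_n(X)\ge cn\min\{1,n^2(1-X),n^2(1+X)\}\qquad(n\text{ odd}).$$
By (11), $h\le\tau^2\min\{1,n^2(1-X)\}$. Also $1+X=2(1-s+\tau^2)/(1+\tau^2)\ge c\min\{1,t+\tau^2\}$. This proves (16). ∎

Call an index $k\ge1$ *good* at time $t$ if $16\Lambda_k^n\ge ny\rho^k$, and *bad* otherwise.

**Lemma 4.** *There is an absolute constant $B$ such that outside the set*
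$$\mathcal E=\{t\ge0:\ n^2t\le B\ \text{ or }\ 1/B\le N\le B\}$$
*we have $\sum_{k\ \mathrm{bad}}\rho^k\le\frac1{1200}\sum_{k\ge1}\rho^k$.*

*Proof.* Suppose first that $N$ is small. Expanding (6) in powers of $s$ gives $\Lambda_1^n=(n^3-n)s/6+O(nN^4)\ge nN^2/10$. Since $\rho\le N^2/64$, the index $1$ is good. The other indices carry only the fraction $\rho$ of the total weight.

Now let $N\to\infty$ and $n^2t\to\infty$. We claim that
$$\sum_{k\in\mathbb Z}\Big(\Lambda_k^n-\frac{\mathbf 1_{|k|\le N}}{2\sqrt s}\Big)^2=o(N/s).$$
The Fourier series of the two sequences are
$$\frac{\sin n\gamma}{\sin\gamma},\quad\text{where }\sin\frac\gamma2=\sqrt s\,\sin\frac\varphi2,\qquad\text{and}\qquad \frac{\sin(\lfloor N\rfloor+\frac12)\varphi}{2\sqrt s\,\sin(\varphi/2)}.$$
Put $\varphi=x/N$ and divide by $n$. Both functions tend to $\sin x/x$. They are bounded by $C\min\{1,1/|x|\}$, the first for $|\varphi|\le\pi/2$ and the second for $|\varphi|\le\pi$. On $\pi/2\le|\varphi|\le\pi$, the integral of the square of the first series is at most
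$$\frac Cs\int_{-\pi}^\pi\frac{d\varphi}{1-s\sin^2(\varphi/2)}=\frac{2\pi C}{s\sqrt{1-s}}=o(N/s),$$
because $N^2(1-s)\ge\frac14\min\{N^2,n^2t\}$. Parseval's identity and dominated convergence prove the claim.

Thus $\Lambda_k^n\ge1/(4\sqrt s)$ for all but $o(N)$ indices $k\le N$. These indices are good, since $ny\le4/\sqrt s$. The exceptions carry a fraction $o(N)(1-\rho)=o(1)$ of the weight. The indices $k>N$ carry the fraction $\rho^{\lfloor N\rfloor}\to e^{-8}<1/2400$. ∎

## § 3. Stability of the Koebe function

Put $t_*=0$ for even $n$ and $t_*=n^{-2}$ for odd $n$.

**Theorem 5.** *For every $F\in S$ and $n\ge2$,*
$$\min\{1,E(t_*)\}\le Cd. \tag{17}$$
*In particular, for even $n$ we have $|a_n(F)|\le n\exp(-c\min\{1,E(0)\})$.*

*Proof.* Consider times $t\ge t_*$ at which $E(t)\le1$. If $t\notin\mathcal E$, split the sum in (12) into good and bad indices. The Cauchy–Schwarz inequality and Lemma 4 give
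$$h\le576\,(16D+I/1200)\le CD+I/2. \tag{18}$$
If $t\in\mathcal E$, Lemma 3 and (10) give
$$h\le CD+C(1+N^2)E. \tag{19}$$
The function $E$ is nonincreasing, so these bounds persist at later times. Integrating them and using Lemmas 1 and 2, we obtain
$$E(t)\le Cd+\tfrac12\Delta(t)+C\int_{\mathcal E\cap[t,\infty)}(1+N^2)E\,dt .$$
Here $\Delta\le E$ and $\int_{\mathcal E}(1+N^2)\,dt\le C$. By Gronwall's lemma, $E(t)\le Cd$. If $E(t_*)\le1$, take $t=t_*$. Otherwise take a time at which $E(t)=1$. The last assertion follows from (5). ∎

For odd $n$, the bound (16) degenerates near $t=0$. The next lemma covers this interval.

**Lemma 6.** *Let $n$ be odd. Suppose that $d$ and $a>0$ are smaller than a suitable absolute constant, and put $t_1=a/n^2$. Then*
$$E(t_1)\le\frac{Cd}a,\qquad E(0)\le C\Big(t_1^2+\frac da\Big),\qquad \max_{t\le t_1}m^2\le C\Big(d\log\frac1a+at_1^2\Big). \tag{20}$$

*Proof.* Let $t\le t_*$. Then $y$ and $1-\rho$ are comparable to $1/n$, and $h$ is comparable to $\min\{\tau^2,n^2\}$. By (10), (13), (14) and Lemmas 1 and 2,
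$$-(m^2)'\le\langle h-I\rangle\le2\Big\langle y\sum\rho^k|Y_k^0|\,|Y_k-Y_k^0|\Big\rangle\le Cnm\langle h\rangle^{1/2}.$$
Hence
$$m(t)\le m(t')+Cn\int_t^{t'}\langle h\rangle^{1/2},\qquad 0\le t\le t'\le t_*. \tag{21}$$
Lemma 3 and $h\le\tau^2$ give
$$n^2t\,h+h\min\{1,n^2h\}\le C(D+n^2m^2). \tag{22}$$
In particular, $n\langle h\rangle^{1/2}\le C(\langle D\rangle^{1/2}+nm)/\sqrt t$. Insert this into (21) with $t'=t_*$. We have $\int_0^{t_*}n\,dt/\sqrt t=2$, and $m(t_*)^2\le E(t_*)\le Cd$ by (17). So the inequalities of Gronwall and Cauchy–Schwarz yield
$$m(t)^2\le Cd\,\big(1+\log(t_*/t)\big).$$
Using (22) again, we find $\int_{t_1}^{t_*}\langle h\rangle\le Cd/a$. This proves the first bound in (20).

Let $J=\int_0^{t_1}\langle h\rangle$. By (21), $m^2\le C(d\log(1/a)+aJ)$ on $[0,t_1]$. Since $h\le t_1+a^{-1}h\min\{1,n^2h\}$, inequality (22) gives
$$J\le t_1^2+Cd/a+CaJ .$$
For small $a$ the last term is absorbed. The remaining two bounds follow. ∎

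## § 4. Passage to bounded functions

Let $f\in S^M$, and suppose that $\lambda=n^2/M$ is smaller than a suitable absolute constant. Rotate $f$ so that $\max_{|z|=r}|f|=|f(r)|$, and let $\psi=\arg f(r)$. Put
$$G=MK(e^{-i\psi}f/M),\qquad F=e^{i\psi}G\in S .$$
Then $G(r)>0$, and $|F|$ also attains its maximum on $|z|=r$ at $z=r$. Near the origin,
$$e^{-i\psi}f=\sum_{k\ge1}(-1)^{k-1}\mathcal C_kM^{1-k}G^k,\qquad \mathcal C_k=\frac1{k+1}\binom{2k}k. \tag{23}$$
The choice $G=K$ gives $P_M$. Note that $[z^n]K^k=\binom{n+k-1}{2k-1}\le n^{2k-1}/(2k-1)!$.

From now on $d$, $\delta_j$, $E=E(0)$ and $m=m(0)$ refer to $F$. We also put
$$\mu^2=m^2+E^2,\qquad T=\sum_{j<n}(n-j)\delta_j .$$

**Lemma 7.** *We have*
$$|a_n(f)|=|a_n(F)|+O(n\lambda),\qquad p_n(M)=n+O(n\lambda). \tag{24}$$
*If $E$ is smaller than a suitable absolute constant, then $0\le T\le Cn^3E$ and*
$$|a_n(f)|-p_n(M)=|a_n(F)|-n+\frac{4T}M+O(n\lambda\mu^2+n\lambda^2E). \tag{25}$$

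*Proof.* De Branges' theorem gives $|[z^n]G^k|\le[z^n]K^k$, and (24) follows from (23).

Write $G=Ke^g$, where
$$g(z)=-E-2\sum_k\frac{\varepsilon_k}k(z^k-r^k),\qquad \operatorname{Re}g(0)=0 .$$
On the circle $z=re^{i\theta}$ put $\ell=\log(|1-z|/(1-r))\ge0$. By the Cauchy–Schwarz inequality, $|g+E|^2\le8m^2\ell$. Also $|K|=K(r)e^{-2\ell}$. Since $m\le1$, it follows that
$$|g|^2\le16\mu^2(1+\ell),\qquad |K|,\,|G|\le K(r)e^{4-3\ell/2}.$$
Moreover, $\int(1+\ell)e^{-3\ell/2}d\theta\le C/n$, because $e^\ell\ge c(1+n|\theta|)$. Apply Cauchy's formula and the inequality $|e^x-1-x|\le|x|^2(1+|e^x|)$. For every $k\ge1$ we get
$$[z^n]G^k=[z^n]K^k+k[z^n]gK^k+O(C^kn^{2k-1}\mu^2),\qquad [z^n]gK^k=O(C^kn^{2k-1}\mu). \tag{26}$$

The series formed from the real parts of the coefficients of $-g$ is $\sum(q_j+|\varepsilon_j|^2/j)z^j$. Since $K\sum q_jz^j=\sum\delta_jz^j$,
$$-\operatorname{Re}[z^n]gK^k=[z^n]K^{k-1}\sum_j\delta_jz^j+[z^n]K^k\sum_j\frac{|\varepsilon_j|^2}jz^j .$$
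If a series $V$ has nonnegative coefficients, then $[z^n]KV\le nr^{-n}V(r)$. Hence the second term is $O(C^kn^{2k-1}m^2)$. For $k\ge2$ the first term is $O(C^kn^{2k-1}E)$, by (9) and (10). For $k=2$ it equals $T$.

Now write $e^{-i\psi}a_n(f)=[z^n]G-R$, where $-R$ collects the terms with $k\ge2$ in (23). We have shown that
$$\operatorname{Re}R=n-p_n(M)-\frac{4T}M+O(n\lambda\mu^2+n\lambda^2E),\qquad \operatorname{Im}R=O(n\lambda\mu),\qquad R=O(n\lambda).$$
By (26), $[z^n]G=|a_n(F)|e^{i\phi}=n+O(n\mu)$, so $\phi=O(\mu)$. Therefore
$$|a_n(f)|=\big|\,|a_n(F)|-e^{-i\phi}R\,\big|=|a_n(F)|-\operatorname{Re}R+O(n\lambda\mu^2).\qquad ∎$$

## § 5. Even coefficients

**Theorem 8.** *There is an absolute constant $C$ with the following property. If $n$ is even, $M\ge Cn^2$ and $f\in S^M$, then $|a_n|\le p_n(M)$, with equality only for the rotations of $P_M$. On the other hand, $M_n\ge n^2/7$ for all sufficiently large even $n$.*

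*Proof.* Let $\lambda$ be small and suppose that $|a_n(f)|\ge p_n(M)$. By (5) and (24), $d\le C\lambda$. By Theorem 5, $E\le Cd$, so (25) applies. Since $\mu^2\le2E$, it gives $0\le-n(1-e^{-d})+Cn\lambda E$, that is,
$$d\le C\lambda E. \tag{27}$$
Together with $E\le Cd$, this forces $E=0$ when $\lambda$ is small enough. By (10), $F=K$. Hence $\psi=0$ and $f=P_M$.

For fixed $x>0$, dominated convergence in (23) gives
$$\frac{p_n(xn^2)}n\to\sum_{k\ge1}\frac{2(-1/x)^{k-1}}{(k-1)!\,(k+1)!}=2xJ_2(2/\sqrt x),$$
where $J_2$ is the Bessel function. The number $2\sqrt7$ lies between its first two positive zeros, $5.13\dots$ and $8.41\dots$. Thus $p_n(n^2/7)<0<A_n(n^2/7)$ for large $n$. ∎

## § 6. Odd coefficients

**Theorem 9.** *For odd $n\ge3$ and $M\ge Cn^2$ we have $0\le A_n(M)-p_n(M)\le Cn^3/M^3$. Moreover, (2) holds uniformly in $n$ as $\lambda=n^2/M\to0$.*

*Proof.* *Upper bound.* Let $f$ be extremal, so that $|a_n(f)|\ge p_n(M)$. Again $d\le C\lambda$. Lemma 6 with $a=\sqrt\lambda$ shows that $E$ is small, so (25) and (27) hold. Next take $a$ to be a sufficiently large constant multiple of $\lambda$ in Lemma 6. Combining this with (27), we get
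$$E\le CM^{-2},\qquad d\le C\lambda M^{-2}.$$
Now (25) proves the first assertion.

For the rest of the proof let $a=\lambda^{7/8}$, so that $t_1=\lambda^{-1/8}/M$. Lemma 6 gives
$$E(t_1)\le C\lambda^{1/8}M^{-2},\qquad m(t)^2\le C\lambda^{5/8}M^{-2}\quad(t\le t_1).$$
By (5) and (25),
$$|a_n(f)|-p_n(M)\le4T/M-\delta_n+o(n^3M^{-3}).$$
We evaluate the right-hand side by (9). Formula (7) at $z=r$ gives
$$\sum_{j<n}(n-j)\Lambda_k^j\le Cn^3y\rho^k. \tag{28}$$
Hence the times $t>t_1$ contribute at most $Cn^3\Delta(t_1)=o(n^3M^{-2})$ to $T$. Their contribution to $\delta_n$ is nonnegative. For $t\le t_1$ and $j\le n$, inequality (15) gives
$$\Big|\sum_k\Lambda_k^j|Y_k|^2-H_j\Big|\le\lambda^{1/4}H_j+C\lambda^{-1/4}n^3m(t)^2. \tag{29}$$
The integral of the last term over $[0,t_1]$ is $O(\lambda^{1/4}n^3M^{-3})$. Put $W=\sum_{j<n}(n-j)H_j$. Then
$$|a_n(f)|-p_n(M)\le\int_0^{t_1}\Big\langle(1+\lambda^{1/4})\frac{4W}M-(1-\lambda^{1/4})H_n\Big\rangle dt+o(n^3M^{-3}).$$

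If $\tau^2>t_1$, the expression under the mean is nonpositive. Indeed, $W/M\le C\lambda nh$ by (14) and (28), while $H_n\ge canh$ by (16).

If $\tau^2\le t_1$, then $1+X=2(t+\tau^2)(1+o(1))=o(n^{-2})$. We use
$$\chi_j(-1)=(-1)^{j-1}j,\qquad \chi_n'(-1)=-\frac{n^3-n}3,\qquad \sum_{j<n}(-1)^jj(n-j)=0,$$
the last two being valid because $n$ is odd. We obtain
$$H_n=\tfrac23(n^3-n)\tau^2(t+\tau^2)(1+o(1)),\qquad W=\tfrac16(n^3-n)\tau^2(1+o(1)). \tag{30}$$
The expression under the mean is therefore at most
$$\tfrac23(n^3-n)(1+o(1))\,\tau^2\Big(\frac{1+o(1)}M-t-\tau^2\Big).$$
Maximizing in $\tau^2$ and integrating in $t$ gives the upper bound in (2).

*Lower bound.* In (3), take equal masses at the two points $\kappa=-e^{\pm iu}$, where
$$\tan^2(u/2)=\tau^2=\tfrac12\max\{1/M-t,\,0\}.$$
Then $F_t$ has real coefficients, and $F_t=K$ for $t\ge1/M$. Since $F(U)\subset e^{1/M}K(U)\subset MK(U)$, the function $f=MK^{-1}(F/M)$ belongs to $S^M$.

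We now make no rotations, and put $v(t)=\max_{k<n}n|\varepsilon_k|/k$. By symmetry, $|\langle\kappa^{-k}Y_k^0\rangle|=|\tau\sin ku|\le2k\tau^2$. Also $|Y_k-Y_k^0|\le2nv$ for $k<n$. So (4) gives $|v'|\le2n^2(\tau^2+v)$. As $v(1/M)=0$, it follows that $v\le C\lambda/M$. Thus (29) and (30) hold on $[0,1/M]$, with $v$ in place of $m$.

At $t=0$ we have $F=Ke^g$, where $g=-2\sum\varepsilon_jz^j/j$ and
$$\sum_{j<n}|\varepsilon_j|/j\le v,\qquad \sum_{j<n}\varepsilon_j^2/j\le v^2.$$
Expanding the exponential coefficientwise gives
$$[z^n]F^k=[z^n]K^k-k[z^n]K^{k-1}\sum_j\delta_jz^j+O(C^kn^{2k-1}v^2).$$
Insert this into (23), and use (9), (29) and (30):
$$a_n(f)-p_n(M)=\frac{4T}M(1+O(\lambda))-\delta_n+O(nv^2)=\frac{n^3-n}6\int_0^{1/M}\Big(\frac1M-t\Big)^2dt+o(n^3M^{-3}).$$
This proves (2). ∎

**Remark.** For $n=3$ and $M\ge e$ the classical exact value is $A_3(M)=1-M^{-2}+2(x-1/M)^2$, where $x$ is the larger root of $x\log x=-1/M$. Its expansion is $p_3(M)+\frac43M^{-3}+\dots$, in agreement with (2).

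## § 7. The fourth coefficient

The notation of this section is independent of the preceding ones. As in [12], the tool is an inequality of Grunsky type. An estimate for $\operatorname{Re}a_4$ under an additional condition on $f$ was given by K. Pethe [7]. Our task is to control $\operatorname{Im}a_4$ as well.

Let $b=1/M\le1/16$ and $p(t)=4-20t+30t^2-14t^3$. Then $p_4=p_4(M)=p(b)>2.86$, and $|p|\le p_4$ on $[b,1]$. Rotate $f\in S^M$ so that $a_2\ge0$, and put
$$F=f/(1-bf)^2\in S,\qquad x=a_2(F)/2\in[b,1],\qquad \xi=1-x,\qquad \eta=1-x^2.$$
For $\varphi(z)=\sqrt{F(z^2)}$ write
$$\log\frac{\varphi(z)-\varphi(\zeta)}{z-\zeta}=\sum\omega_{jk}z^j\zeta^k,\qquad c_k=\omega_{1k}.$$
Grunsky's inequality [5, Ch. 4] states that
$$\sum_{k\ \mathrm{odd}}k|v_1\omega_{1k}+v_3\omega_{3k}|^2\le|v_1|^2+|v_3|^2/3. \tag{31}$$
Comparison of the coefficients of $\zeta$ and $\zeta^3$ gives
$$\frac1\varphi=\frac1z-\sum c_kz^k,\qquad \sum\omega_{3k}z^k=\frac1{3z^3}-\frac x\varphi-\frac1{3\varphi^3}.$$
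Hence $c_1=x$, $\omega_{31}=c_3$, and
$$\begin{aligned}
\omega_{33}&=c_5-xc_3+x^3/3,\\
\omega_{35}&=c_7-xc_5+x^2c_3-c_3^2,\\
\omega_{37}&=c_9-xc_7+x^2c_5-2c_3c_5+xc_3^2,\\
a_4&=2c_5+(6x-8b)c_3+x^3p(b/x).
\end{aligned}\tag{32}$$
Taking $v_3=0$ in (31), we get
$$3|c_3|^2+5|c_5|^2+7|c_7|^2+9|c_9|^2\le\eta. \tag{33}$$
Consequently,
$$|a_4-x^3p(b/x)|^2\le\eta(12x^2+0.8)\le\min\{3.42,\ 12.8\eta\}. \tag{34}$$
If $x\le0.7$, then $|a_4|\le0.343p_4+1.85<p_4$. If $x=1$, then $f=P_M$. So let $0.7<x<1$.

*The real part.* Put $\mu=2(x-b)$ and
$$R_1=c_3+\mu x-\mu,\quad R_3=\omega_{33}+\mu c_3-\tfrac13,\quad R_5=\omega_{35}+\mu c_5,\quad R_7=\omega_{37}+\mu c_7 .$$
Inequality (31) with $(v_1,v_3)=(\mu,1)$ gives
$$\sum k|R_k|^2\le V:=\tfrac23+2\mu^2-2\operatorname{Re}(\omega_{33}+2\mu c_3+\mu^2x).$$
Let $\gamma=(1-b)(1-11b)$. By (32),
$$\delta:=p_4-\operatorname{Re}a_4=V+2\gamma\xi+(6+4b)\xi^2-\tfrac{14}3\xi^3 .$$
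Now $\eta=\xi(2-\xi)$ and $6+4b+\gamma\ge6.5$, while $6.5-\frac{14}3\xi\ge1.6(2-\xi)^2$. With $\beta=1/16-b$ we have $\gamma\ge0.29+10\beta$. Therefore
$$\delta\ge V+\eta\,(0.29+10\beta+1.6\eta)>0. \tag{35}$$

*The imaginary part.* Formulas (32) give the identity
$$\operatorname{Im}a_4=\operatorname{Im}(R_1+1.9R_3+1.6R_5-0.7R_7)+\sum_{k=3,5,7,9}d_k\operatorname{Im}c_k+\sum_{k=3,5}d_k'\operatorname{Re}c_k,$$
where
$$\begin{aligned}
d_3&=4.1x-1.6x^2-1-4.2b,& d_5&=0.1-1.6x+0.7x^2+3.2b,\\
d_7&=-(0.9+1.4b+0.7\xi),& d_9&=0.7,\\
d_3'&=(3.2+1.4x)\operatorname{Im}c_3-1.4\operatorname{Im}c_5,& d_5'&=-1.4\operatorname{Im}c_3 .
\end{aligned}$$
For $0.7\le x\le1$ we have
$$|d_3|\le1.5-4.2b,\qquad |d_5|\le0.8-3.2b,\qquad d_7^2/7\le(0.9+1.4b)^2/7+0.13\eta .$$
By convexity in $b$ and the values at $b=0$ and $b=1/16$, it follows that $\sum d_k^2/k\le0.78+5\beta+0.13\eta$. By (33), $\sum d_k'^2/k\le2.62\eta$. Finally, $1+1.9^2/3+1.6^2/5+0.7^2/7<2.79$. The Cauchy–Schwarz inequality and (33) now give
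$$|\operatorname{Im}a_4|\le\sqrt{2.79V}+\sqrt{\eta(0.78+5\beta+2.75\eta)} .$$
Applying it once more and using (35), we obtain
$$(\operatorname{Im}a_4)^2\le(2.79+g(\eta))\,\delta,\qquad g(\eta)=\frac{0.78+2.75\eta}{0.29+1.6\eta}. \tag{36}$$

Suppose that $|a_4|\ge p_4$. Since $p(b/x)>0$, inequality (34) shows that $\operatorname{Re}a_4>0$, that is, $\delta<p_4$. Furthermore,
$$\delta(2p_4-\delta)\le(\operatorname{Im}a_4)^2. \tag{37}$$
From (34), (37) and $2p_4>5.72$ we get first $\delta<0.68$, and then $\delta\le2.54\eta$. The function $g$ is convex and decreasing, with $g(0)<2.69$ and $g(0.27)<2.11$. Hence $\delta+g(\eta)<2.8$, both for $\eta\le0.27$ and for $\eta\ge0.27$. But (36) and (37) give
$$5.72<2p_4\le\delta+2.79+g(\eta)<5.59,$$
a contradiction. This proves the first assertion of the following theorem.

**Theorem 10.** *If $M\ge16$ and $f\in S^M$, then*
$$|a_4|\le4-\frac{20}M+\frac{30}{M^2}-\frac{14}{M^3},$$
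*with equality only for the rotations of $P_M$. The inequality fails for $M=11$ and for all $M$ close to $11$. Thus $11<M_4\le16$.*

*Proof.* It remains to treat $M=11$. We use Löwner's system for $S^M$ [11, (4)]. In complex form, with $0\le t\le1-b$, $s=1-t$, a control $|\zeta(t)|=1$ and zero initial values, it reads
$$a_2'=2\zeta,\qquad a_3'=4a_2\zeta-2s\zeta^2,\qquad a_4'=2(2a_3+a_2^2)\zeta-6sa_2\zeta^2+2s^2\zeta^3 .$$
Put $A=a_2(t)/2$, $a=A(1-b)$ and $W=s\zeta-A-2a$. Integration gives $a_4=2\int\zeta W^2dt-\frac{14}3a^3$ at the final time. Since $|W|^2=s^2-(s|A+2a|^2)'$, we have
$$\operatorname{Re}a_4=\tfrac23(1-b^3)+(8-18b)|a|^2-\tfrac{14}3\operatorname{Re}a^3-4\int_0^{1-b}(\operatorname{Im}\zeta^{1/2}W)^2dt .$$

Let $b=1/11$. The part outside the integral then has a critical point at $a=1-b$. Take $\zeta=\exp(i\varepsilon v')$, where $v$ is real and smooth, $v(0)=2$ and $v(1-b)=3$. With $y=4t-13/11$,
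$$\operatorname{Re}a_4=p_4+\varepsilon^2\Big(\frac{210}{11}-\int_0^{1-b}(yv'+2v)^2dt\Big)+o(\varepsilon^2).$$
On each side of $y=0$ choose $v=|y|^{-1/2}\chi(\log|y|)$, where $\chi$ vanishes near $-\infty$ and has the required endpoint value. Each side contributes $4\int\chi'^2$ to the integral. This is arbitrarily small if $\chi$ varies slowly. Hence $\operatorname{Re}a_4>p_4$ for a suitable control. The strict inequality persists for nearby $M$. ∎
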